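\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\usepackage[breaklinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\cc}{\mathsf c}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct proof of the average John theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Naor's average John theorem: the $\frac12$-snowflake of every $k$-dimensional normed space embeds into a Hilbert space with quadratic average distortion
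$$\sqrt{5+\log_2 k}.$$
The embedding is explicit. Its coordinates are nearest point projections onto dyadic dilates of the dual unit ball, each preceded by a translation. The proof uses no nonlinear spectral gaps, separation argument, extrapolation or ultrapowers. The same construction proves Naor's general theorem on embeddings of uniformly smooth spaces into uniformly convex spaces, for the full range of H\"older exponents.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\|\cdot\|)$ and $(Z,\|\cdot\|_Z)$ be normed spaces, and let $q,D\ge 1$ and $\omega\in(0,1]$. In the terminology of~\cite{Nao21}, the $\omega$-snowflake of $X$ embeds into $Z$ with $q$-average distortion $D$ if to each Borel probability measure $\mu$ on $X$ one can associate $f:X\to Z$ such that $\|f(x)-f(x')\|_Z\le D\|x-x'\|^\omega$ for all $x,x'\in X$, and
\begin{equation}\label{eq:def}
\iint_{X\times X}\|f(x)-f(x')\|_Z^q\,\mathrm{d}\mu(x)\,\mathrm{d}\mu(x')\ge \iint_{X\times X}\|x-x'\|^{\omega q}\,\mathrm{d}\mu(x)\,\mathrm{d}\mu(x').
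\end{equation}
When $q=2$ one speaks of quadratic average distortion. Our purpose is to give a simple proof of the following theorem, which is due to Naor~\cite[Theorem~1]{Nao21} with the bound $O(\sqrt{\log k})$.

\begin{theorem}[average John]\label{thm:john}
If $X$ is a normed space of finite dimension $k\ge 2$, then its $\frac12$-snowflake embeds into a Hilbert space with quadratic average distortion $\sqrt{5+\log_2 k}$.
\end{theorem}

Both the exponent $\frac12$ and the order $\sqrt{\log k}$ are optimal~\cite{Nao21}. The earlier proofs obtain the embedding from the Hahn--Banach theorem, and a more constructive proof was asked for in~\cite{Nao21}. Here the embedding is given by a formula. Let $|\cdot|$ be the Euclidean norm on $X$ that John's theorem provides. For $t>0$ and $x\in X$ set
\begin{equation}\label{eq:phi}
\f_t(x)\eqdef\min_{y\in X}\big(\|x-y\|+t|y|^2\big),
\end{equation}
and let $P_t(x)$ be the minimizing $y$. Let $a_t\in X$ minimize $a\mapsto\int_X\f_t(x-a)\,\mathrm{d}\mu(x)$. The embedding is
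\begin{equation}\label{eq:embedding}
f(x)\eqdef\Big(\sqrt t\,\big(P_t(x-a_t)-P_t(-a_t)\big)\Big)_{t\in\DD},\qquad\text{where}\qquad \DD\eqdef\{2^j:\ j\in\Z\}.
\end{equation}
It works for two reasons. Each coordinate is $\frac12$-H\"older with constant $1$, and only about $\log_2k$ coordinates matter for any given pair of points. Also, the variance of the $t$'th coordinate bounds the increase of $\min_a\int_X\f_t(x-a)\,\mathrm{d}\mu(x)$ when $t$ is doubled, so~\eqref{eq:def} follows by telescoping.

\subsection{Notation and conventions}\label{sec:notation}
All normed spaces are real, nonzero and, as in~\cite{Nao21}, separable. The closed unit ball of $X$ is $B_X$. We write $A\lesssim B$ or $A=O(B)$ if $A\le CB$ for a universal constant $C$. Throughout, $\xi$ is a random vector with law $\mu$, and a prime on a random vector denotes an independent copy of it.

When proving~\eqref{eq:def} we may assume that $\E\|\xi\|^{\omega q}<\infty$. Otherwise, the real-valued function $f(x)=\|x\|^\omega$, which is $\omega$-H\"older with constant $1$, satisfies $\E|f(\xi)-b|^q=\infty$ for all $b\in\R$. The left hand side of~\eqref{eq:def} is then infinite.

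\subsection{Spectral gaps and dimension}
The following inequality is the main intermediate step of the earlier proofs of Theorem~\ref{thm:john}. For us it is a consequence, by the deduction in~\cite[Section~1.2]{Nao21}.

\begin{corollary}\label{cor:gap}
Let $\mathsf A=(a_{ij})$ be an $n\times n$ stochastic matrix that is reversible with respect to a probability vector $\pi$, and let $\lambda_2$ be its second largest eigenvalue. If $\dim(X)=k\ge 2$, then
$$
\forall\,x_1,\ldots,x_n\in X,\qquad (1-\lambda_2)\sum_{i,j=1}^n\pi_i\pi_j\|x_i-x_j\|\le(5+\log_2k)\sum_{i,j=1}^n\pi_ia_{ij}\|x_i-x_j\|.
$$
\end{corollary}

\begin{proof}
Vectors $z_i$ in a Hilbert space $H$ satisfy $(1-\lambda_2)\sum\pi_i\pi_j\|z_i-z_j\|_H^2\le\sum\pi_ia_{ij}\|z_i-z_j\|_H^2$. Take $z_i=f(x_i)$, where $f$ is the embedding of Theorem~\ref{thm:john} for $\mu=\sum\pi_i\delta_{x_i}$.
\end{proof}

The average distance in a bounded degree expander on $n$ vertices is of order $\log n$. So one recovers Naor's bound $\dim(X)\ge n^{\Omega(1/D)}$ for spaces into which it embeds with average distortion $D$.

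\subsection{Uniform convexity and smoothness}
Theorem~\ref{thm:john} is presented in~\cite{Nao21} as a special case of a more general result, which we also prove. For $1\le p\le 2\le q<\infty$, let $\mathscr S_p(X)$ and $\mathscr K_q(X)$ be the least $S,K\in[1,\infty]$ such that all $u,h\in X$ satisfy, respectively,
\begin{align}
\|u+h\|^p+\|u-h\|^p&\le 2\|u\|^p+2S^p\|h\|^p,\label{eq:smooth}\\
\|u+h\|^q+\|u-h\|^q&\ge 2\|u\|^q+2K^{-q}\|h\|^q.\label{eq:convex}
\end{align}
By~\cite{BCL94}, $\mathscr S_p(X)<\infty$ if and only if the modulus of uniform smoothness of $X$ has power type $p$, and $\mathscr K_q(X)<\infty$ if and only if its modulus of uniform convexity has power type $q$. One always has $\mathscr S_1(X)=1$. The bi-Lipschitz distortion of $X$ in $Y$ is denoted $\cc_Y(X)$.

\begin{theorem}\label{thm:general}
Let $1\le p\le 2\le q<\infty$, and let $X,Y$ be Banach spaces for which $\mathscr S_p(X)$, $\mathscr K_q(Y)$ and $\cc\eqdef\cc_Y(X)+1$ are finite. Then the $\frac pq$-snowflake of $X$ embeds into $\ell_q(Y)$ with $q$-average distortion $O(\Delta_0)$, where
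$$
\Delta_0\eqdef\mathscr S_p(X)^{\frac pq}\mathscr K_q(Y)(\log\cc)^{\frac1q}.
$$
If also $\mathscr S_r(Y)<\infty$ for some $r\in(p,2]$, then for each $\e\in(0,\frac{r-p}{q}]$ the $(\frac pq+\e)$-snowflake of $X$ embeds into $\ell_q(Y)$ with $q$-average distortion $O(\Delta_\e)$, where
$$
\Delta_\e\eqdef\mathscr S_p(X)^{\frac pq}\mathscr K_q(Y)\big(\mathscr S_r(Y)\cc_Y(X)\big)^{\frac{r\e}{r-p}}\min\Big\{\log\cc,\frac{r-p}{\e}\Big\}^{\frac1q}.
$$
\end{theorem}

If $\e\le\frac{r-p}{q\log\cc}$, then $\cc_Y(X)^{r\e/(r-p)}\le e$. Hence Theorem~\ref{thm:general} contains all the assertions of~\cite[Theorem~12]{Nao21}. (No space of dimension at least $2$ has modulus of smoothness of power type $r>2$.) The factor $\mathscr S_p(X)^{p/q}\mathscr K_q(Y)$ in $\Delta_0$ is squared in~\cite{Nao21}, because a H\"older extension theorem is used there to obtain an embedding into $\ell_q(Y)$ rather than into an ultrapower. We do not need that step.

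\subsection{Historical discussion}
Naor's proof~\cite{Nao21} builds on~\cite{Nao14,Nao17}. It establishes a nonlinear spectral gap inequality by complex interpolation, and converts it into an embedding by the duality theorem of~\cite{Nao14}. As explained in~\cite{Nao21}, for Theorem~\ref{thm:john} interpolation can be replaced by the more elementary arguments of~\cite{ANNRW18a,Nao18}, while for the second part of Theorem~\ref{thm:general} no such replacement was found there. The results of~\cite{Nao21} on complex interpolation families are neither used nor reproved here.

The simplest earlier proof of Theorem~\ref{thm:john} that we know of is in Eskenazis' Bourbaki lecture~\cite{Esk22}. It has four steps: a quadratic nonlinear spectral gap estimate; extrapolation by the vector-valued Mazur map, which leads to Corollary~\ref{cor:gap} up to a constant factor; a separation argument, which embeds finite subsets; and a discretization and compactness argument, quoted from~\cite[Section~7]{Nao21}, which treats the whole space and general measures. None of these steps occurs below.

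The closest constructive work is that of Kush, Nikolov and Tang~\cite{KNT21}. They obtain average distortion embeddings by composing a translation with a homogeneous extension of a H\"older homeomorphism between unit spheres. The translation is explicit for $\ell_p$, and in general it comes from a topological degree argument of~\cite{ANNRW18a}. The idea of translating a fixed nonlinear map according to $\mu$ is taken from these works. H\"older maps defined by an extremal problem appear in the work of Daher~\cite{Dah95} on complex interpolation, and were applied to general norms in~\cite{ANNRW18b}.

Our tools are classical. The function $\f_t$ is the Moreau envelope of the norm, and~\eqref{eq:firm} below is the firm nonexpansiveness of proximal maps~\cite{Mor65}. It is also a variant of Peetre's $K$-functional, whose evaluation at dyadic parameters is standard in real interpolation~\cite[Chapter~3]{BL76}. The truncation in Section~\ref{sec:truncation} follows the pattern of~\cite{Rab08}, \cite[Section~7]{Nao14} and~\cite[Section~5.1]{Nao21}. What seems to be new is the embedding~\eqref{eq:embedding}, with a separate center at each scale, and its telescoping analysis.

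\subsection{Roadmap}
Section~\ref{sec:john} is a complete proof of Theorem~\ref{thm:john}, and it quotes only John's theorem. Section~\ref{sec:general} adapts the argument to prove Theorem~\ref{thm:general}.

\section{Proof of Theorem~\ref{thm:john}}\label{sec:john}

By John's theorem~\cite{Joh48} there is a scalar product $\langle\cdot,\cdot\rangle$ on $X$ whose norm satisfies $|x|\le\|x\|\le\sqrt k|x|$ for all $x\in X$. The function of $y$ in~\eqref{eq:phi} is strictly convex and tends to $\infty$ at infinity, so $P_t$ is well defined. The function $\f_t$ is $1$-Lipschitz with respect to $\|\cdot\|$, and
\begin{equation}\label{eq:sandwich}
\|x\|-\frac{k}{4t}\le\f_t(x)\le\min\big\{\|x\|,t|x|^2\big\}.
\end{equation}
The lower bound holds because $\|y\|\le\sqrt k|y|\le t|y|^2+\frac k{4t}$. For the upper bound take $y=0$ or $y=x$. By Section~\ref{sec:notation} we may assume that $\E\|\xi\|<\infty$. Then $a\mapsto\E\f_t(\xi-a)$ is continuous and tends to $\infty$ at infinity, so it has a minimizer $a_t$. Denote its minimum value by $\Phi(t)$.

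\begin{lemma}\label{lem:upper}
For all $t>0$ and $x,x'\in X$ we have $t|P_t(x)-P_t(x')|^2\le\min\{t\|x-x'\|^2,\|x-x'\|,k/t\}$.
\end{lemma}

\begin{proof}
Write $y=P_t(x)$ and $y'=P_t(x')$. Let $w\in X$ and $s\in(0,1)$. Comparing $y$ with $y-sw$ in~\eqref{eq:phi}, and then using the convexity of the norm, we get
$$
t|y|^2-t|y-sw|^2\le\|x-y+sw\|-\|x-y\|\le s\big(\|x-y+w\|-\|x-y\|\big).
$$
Divide by $s$ and let $s\to0$ to obtain
\begin{equation}\label{eq:first order}
\forall\,w\in X,\qquad 2t\langle y,w\rangle\le\|x-y+w\|-\|x-y\|\le\|w\|.
\end{equation}
For $w=(x'-y')-(x-y)$ this says that $2t\langle y,w\rangle\le\|x'-y'\|-\|x-y\|$. By symmetry, also $2t\langle y',-w\rangle\le\|x-y\|-\|x'-y'\|$. Adding these gives $\langle y-y',w\rangle\le0$, that is,
\begin{equation}\label{eq:firm}
|y-y'|^2\le\langle y-y',x-x'\rangle.
\end{equation}
By Cauchy--Schwarz, $|y-y'|\le|x-x'|\le\|x-x'\|$, which is the first bound. By~\eqref{eq:first order}, each of $\langle y,x-x'\rangle$ and $\langle y',x'-x\rangle$ is at most $\|x-x'\|/(2t)$, so~\eqref{eq:firm} gives the second bound. Finally, \eqref{eq:first order} with $w=y$ shows that $|y|\le\sqrt k/(2t)$. The same holds for $y'$, and the third bound follows.
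\end{proof}

\begin{lemma}\label{lem:lower}
For all $t>0$ we have $t\,\E|P_t(\xi-a_t)-P_t(\xi'-a_t)|^2\ge2\big(\Phi(2t)-\Phi(t)\big)$.
\end{lemma}

\begin{proof}
Let $\eta=P_t(\xi-a_t)$, which is a bounded random vector by Lemma~\ref{lem:upper}, and let $b=\E\eta$. Then
$$
\Phi(t)=\E\|\xi-a_t-\eta\|+t\,\E|\eta|^2\ge\E\|\xi-a_t-\eta\|+t\,\E|\eta-b|^2.
$$
On the other hand, using the center $a_t+b$ and the point $y=\eta-b$ in~\eqref{eq:phi},
$$
\Phi(2t)\le\E\f_{2t}(\xi-a_t-b)\le\E\|\xi-a_t-\eta\|+2t\,\E|\eta-b|^2.
$$
Hence $\Phi(2t)-\Phi(t)\le t\,\E|\eta-b|^2=\frac t2\E|\eta-\eta'|^2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:john}]
Let $H$ be the Hilbert space of square-summable families $(y_t)_{t\in\DD}$ in $(X,|\cdot|)$, and define $f$ by~\eqref{eq:embedding}. If $\delta=\|x-x'\|>0$, then by Lemma~\ref{lem:upper},
$$
\|f(x)-f(x')\|_H^2\le\delta\sum_{t\in\DD}\min\Big\{t\delta,1,\frac k{t\delta}\Big\}\le(5+\log_2k)\delta.
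$$
Indeed, the terms with $t\delta<1$ sum to at most $2$, so do the terms with $t\delta>k$, and there are at most $1+\log_2k$ other terms. Since $f(0)=0$, this also shows that $f$ takes values in $H$.

By~\eqref{eq:sandwich} and dominated convergence, $\Phi(t)\le\E\min\{\|\xi\|,t|\xi|^2\}\to0$ as $t\to0$. By~\eqref{eq:sandwich} and the triangle inequality, $2\Phi(t)\ge2\E\|\xi-a_t\|-\frac k{2t}\ge\E\|\xi-\xi'\|-\frac k{2t}$. So, summing Lemma~\ref{lem:lower} over $t\in\DD$,
\[
\E\|f(\xi)-f(\xi')\|_H^2\ge\limsup_{n\to\infty}2\big(\Phi(2^n)-\Phi(2^{-n})\big)\ge\E\|\xi-\xi'\|.\qedhere
\]
\end{proof}

\begin{remark}
Let $B_X^\circ$ be the polar of $B_X$ with respect to $\langle\cdot,\cdot\rangle$. By~\eqref{eq:first order}, $y=P_t(x)$ belongs to $\frac1{2t}B_X^\circ$, and the choice $w=y-x$ shows that $\langle z-y,x-y\rangle\le0$ for all $z\in\frac1{2t}B_X^\circ$. Thus $P_t$ is the Euclidean nearest point projection onto $\frac1{2t}B_X^\circ$. For $X=\ell_1^k$ it truncates each coordinate at $\pm\frac1{2t}$, and the coordinates of $a_t$ are Huber's estimators of location~\cite{Hub64}.
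\end{remark}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We treat both parts together, taking $\e=0$ for the first part. Write $\sigma=p+q\e\in[1,2]$, $S=\mathscr S_p(X)$, $K=\mathscr K_q(Y)$ and, if $\e>0$, $R=\mathscr S_r(Y)$.

As in~\cite{Nao21}, we first pass to a linear embedding. The space $Y$ is uniformly convex, hence reflexive. A Lipschitz map from a separable Banach space to a reflexive space has a point of G\^ateaux differentiability~\cite[Theorem~6.42]{BL00}. Since $\cc>\cc_Y(X)$, differentiating a bi-Lipschitz embedding yields a linear operator $T:X\to Y$ such that the norm $|x|\eqdef\|Tx\|_Y$ satisfies
$$
\forall\,x\in X,\qquad\|x\|\le|x|\le\cc\|x\|.
$$
In particular $X$ is reflexive, so every continuous convex function on $X$ that tends to $\infty$ at infinity attains its minimum. In this section we replace~\eqref{eq:phi} by
\begin{equation}\label{eq:phi general}
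\f_t(x)\eqdef\min_{y\in X}\big(\|x-y\|^p+t|y|^q\big).
\end{equation}
The minimizer is unique by~\eqref{eq:convex}, and we again call it $P_t(x)$. The function $\f_t$ is convex, being an infimal convolution of convex functions. It is continuous because $0\le\f_t(x)\le\|x\|^p$.

\subsection{Regularity of the minimizer}
The following lemma takes the place of Lemma~\ref{lem:upper}. Its second assertion is needed only for the second part of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:regularity}
For all $t>0$ and $x,x'\in X$,
\begin{equation}\label{eq:p bound}
t|P_t(x)-P_t(x')|^q\le(2K)^qS^p\|x-x'\|^p.
\end{equation}
If $\e>0$ and $\f_t(x),\f_t(x')\le10$, then also
\begin{equation}\label{eq:r bound}
t|P_t(x)-P_t(x')|^q\le(40K)^q\big(R\cc\,t^{\frac1q}\|x-x'\|\big)^r.
\end{equation}
\end{lemma}

\begin{proof}
Write $y=P_t(x)$ and $y'=P_t(x')$, and set
$$
u=\frac{y+y'}2,\qquad v=\frac{(x-y)+(x'-y')}2,\qquad h=\frac{x-x'}2.
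$$
By the convexity of $\|\cdot\|^p$, and by~\eqref{eq:convex} for the norm $|\cdot|$,
\begin{equation}\label{eq:midpoint}
\f_t(x)+\f_t(x')\ge2\|v\|^p+2t|u|^q+\frac{2t|y-y'|^q}{(2K)^q}.
\end{equation}
Note that $x=v+u+h$ and $x'=v+u-h$. Using the point $u$ in~\eqref{eq:phi general} for both $x$ and $x'$, we get
$$
\f_t(x)+\f_t(x')\le\|v+h\|^p+\|v-h\|^p+2t|u|^q\stackrel{\eqref{eq:smooth}}{\le}2\|v\|^p+2t|u|^q+2S^p\|h\|^p.
$$
Together with~\eqref{eq:midpoint}, this proves~\eqref{eq:p bound}.

Using instead the points $u+h$ and $u-h$ gives $\f_t(x)+\f_t(x')\le2\|v\|^p+t|u+h|^q+t|u-h|^q$. So,
\begin{equation}\label{eq:second difference}
\frac{2|y-y'|^q}{(2K)^q}\stackrel{\eqref{eq:midpoint}}{\le}|u+h|^q+|u-h|^q-2|u|^q\le2q^2R^rM^{q-r}|h|^r,\qquad\text{where}\qquad M\eqdef|u|+|h|.
\end{equation}
To check the last step, let $m=\frac12(|u+h|+|u-h|)\in[|u|,M]$. The numbers $|u\pm h|\in[0,M]$ are within $|h|$ of their mean $m$, so Taylor's formula gives
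$$
|u+h|^q+|u-h|^q-2m^q\le q^2M^{q-2}|h|^2\le q^2M^{q-r}|h|^r.
$$
Also, $m^r\le\frac12(|u+h|^r+|u-h|^r)\le|u|^r+R^r|h|^r$. The mean value theorem for $s\mapsto s^{q/r}$ therefore gives $2m^q-2|u|^q\le2qM^{q-r}R^r|h|^r$. Adding the two estimates proves~\eqref{eq:second difference}, since $q\ge 2$ and $R\ge 1$.

The assumption $\f_t(x),\f_t(x')\le10$ implies that $|y|,|y'|,|u|\le4t^{-1/q}$. If $|h|\le t^{-1/q}$, then $M\le5t^{-1/q}$, and~\eqref{eq:second difference} yields $t|y-y'|^q\le q^2(10K)^q(Rt^{1/q}|h|)^r$. If $|h|>t^{-1/q}$, then the same bound holds because $t|y-y'|^q\le8^q$. Since $q^2\le4^q$ and $|h|\le\cc\|x-x'\|$, this proves~\eqref{eq:r bound}.
\end{proof}

\subsection{Measures on the unit ball}
For such measures, $O(q\log \cc)$ scales suffice.

\begin{proposition}\label{prop:ball}
Let $\zeta$ be a random vector in $B_X$ with $\E\|\zeta-\zeta'\|\ge\frac1{32}$. Then there is $F:B_X\to\ell_q(Y)$ that is $\frac\sigma q$-H\"older with constant $O(\Delta_\e)$ and satisfies $\E\|F(\zeta)-F(\zeta')\|_{\ell_q(Y)}^q\ge1$.
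\end{proposition}

\begin{proof}
The function $G_t(a)=\E\f_t(\zeta-a)$ is convex and bounded on bounded sets, hence continuous. We have $\|x\|\le\|x-P_t(x)\|+|P_t(x)|\le\f_t(x)^{1/p}+(\f_t(x)/t)^{1/q}$. So, by Jensen's inequality,
\begin{equation}\label{eq:coercive}
\forall\,a\in X,\qquad\frac1{64}\le\frac12\E\|\zeta-\zeta'\|\le\E\|\zeta-a\|\le G_t(a)^{\frac1p}+\Big(\frac{G_t(a)}t\Big)^{\frac1q}.
\end{equation}
In particular $G_t$ tends to $\infty$ at infinity. Let $a_t$ be a minimizer, and put $\Phi(t)=G_t(a_t)$. Then $\Phi(t)\le G_t(0)\le\min\{1,t\cc^q\}$. Since $\Phi(1)\le 1$, \eqref{eq:coercive} gives $\frac1{64}\le2\Phi(1)^{1/q}$. Therefore
\begin{equation}\label{eq:gain}
\Phi(1)-\Phi(2^{-N})\ge2^{-7q}-2^{-8q}\ge2\cdot2^{-8q},\qquad\text{where}\qquad N\eqdef\big\lceil q\log_2(2^8\cc)\big\rceil\lesssim q\log\cc.
\end{equation}
Let $\DD_N=\{2^{-1},\ldots,2^{-N}\}$ and define
$$
F(x)\eqdef2^8\Big(t^{\frac1q}\,TP_t(x-a_t)\Big)_{t\in\DD_N}.
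$$

Write $\eta_t=P_t(\zeta-a_t)$. For any $b\in X$, using the center $a_t+b$ and the point $y=\eta_t-b$ in~\eqref{eq:phi general},
$$
\Phi(2t)\le\E\|\zeta-a_t-\eta_t\|^p+2t\,\E|\eta_t-b|^q\le\Phi(t)+2t\,\E|\eta_t-b|^q.
$$
Averaging over $b$ with respect to the law of $\eta_t$ gives $\Phi(2t)-\Phi(t)\le2t\,\E|\eta_t-\eta_t'|^q$. Summing over $t\in\DD_N$ and using~\eqref{eq:gain}, we conclude that $\E\|F(\zeta)-F(\zeta')\|_{\ell_q(Y)}^q\ge1$.

If $\e=0$, then by~\eqref{eq:p bound} the $\frac pq$-H\"older constant of $F$ is at most $2^9KS^{p/q}N^{1/q}\lesssim\Delta_0$, as $q^{1/q}\le2$.

Suppose that $\e>0$. Since $\Phi(t)\le1$, there is $x_t\in B_X$ with $\f_t(x_t-a_t)\le1$. Using the point $y=P_t(x_t-a_t)$ in~\eqref{eq:phi general}, we see that $\f_t(x-a_t)\le(2+1)^p+1\le10$ for all $x\in B_X$. Thus both estimates of Lemma~\ref{lem:regularity} apply. Set $\theta=\frac{q\e}{r-p}$ and $\alpha=\frac{r\e}{r-p}$. Both lie in $(0,1]$, and we have $\sigma=(1-\theta)p+\theta r$ and $r\theta=q\alpha$. Multiplying the $(1-\theta)$'th power of~\eqref{eq:p bound} by the $\theta$'th power of~\eqref{eq:r bound}, we get
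$$
\forall\,x,x'\in B_X,\qquad t|P_t(x-a_t)-P_t(x'-a_t)|^q\le(40K)^qS^p(R\cc)^{q\alpha}\,t^\alpha\|x-x'\|^\sigma.
$$
It remains to sum over $t\in \DD_N$ and take $q$'th roots, noting that $\cc^\alpha\le2\cc_Y(X)^\alpha$ and
\[
\sum_{t\in\DD_N}t^\alpha\le\min\Big\{N,\frac1{2^\alpha-1}\Big\}\lesssim q\min\Big\{\log\cc,\frac{r-p}\e\Big\}.\qedhere
\]
\end{proof}

\subsection{Deduction of Theorem~\ref{thm:general} from Proposition~\ref{prop:ball}}\label{sec:truncation}
By Section~\ref{sec:notation} we may assume that $\E\|\xi-\xi'\|^\sigma$ is finite, and there is nothing to prove if it vanishes. By Fubini's theorem, some $a\in X$ satisfies $\E\|\xi-a\|^\sigma\le\E\|\xi-\xi'\|^\sigma$. The desired conclusion is invariant under translations and dilations of $\mu$, so we may assume that
$$
\E\|\xi\|^\sigma\le\E\|\xi-\xi'\|^\sigma=2^{-\sigma}.
$$
Then $\mu(B_X)\ge\frac12$ by Markov's inequality. Let $\rho(x)=x/\max\{1,\|x\|\}$ be the radial retraction onto $B_X$, which is $2$-Lipschitz. Let $g(x)=\|x-\rho(x)\|=\max\{\|x\|-1,0\}$, which is $1$-Lipschitz.

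Suppose first that $\E g(\xi)^\sigma\ge8^{-\sigma}$. The real-valued function $f=4g^{\sigma/q}$ is $\frac\sigma q$-H\"older with constant $4\lesssim\Delta_\e$. It vanishes on $B_X$, so
$$
\E|f(\xi)-f(\xi')|^q\ge2\mu(B_X)\,\E f(\xi)^q\ge4^q8^{-\sigma}\ge2^{-\sigma}.
$$
Thus $f$, viewed as a map into a line in $\ell_q(Y)$, is the required embedding.

Otherwise, let $\zeta=\rho(\xi)$. The triangle inequality in $L_\sigma$ gives $(\E\|\zeta-\zeta'\|^\sigma)^{1/\sigma}\ge\frac12-\frac28=\frac14$. Since $\|\zeta-\zeta'\|\le2$, it follows that $\E\|\zeta-\zeta'\|\ge2^{1-\sigma}4^{-\sigma}\ge\frac1{32}$. Let $F$ be the map of Proposition~\ref{prop:ball}. Then $f=F\circ\rho$ is $\frac\sigma q$-H\"older on $X$ with constant $O(\Delta_\e)$, and $\E\|f(\xi)-f(\xi')\|_{\ell_q(Y)}^q\ge1\ge2^{-\sigma}$.\qed

\end{document}
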